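\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\GProj}{GProj}
\DeclareMathOperator{\Gproj}{Gproj}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Finite type for exact categories]{Finite type for exact categories of Gorenstein projective modules}
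\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer questions of X.-W.~Chen and Beligiannis about algebras of finite Cohen-Macaulay type. Over any field we construct a commutative local algebra of dimension $19$ whose finitely generated Gorenstein projective modules are all free, while the homotopy category of all its Gorenstein projective modules is wild. So a CM-finite algebra need not be virtually Gorenstein, and its Gorenstein projective modules need not be direct sums of finitely generated ones. In the positive direction, we prove the first Brauer-Thrall theorem, and the inductive step of the second, for \emph{every} class of finite dimensional modules closed under extensions and direct summands. In particular, a CM-bounded finite dimensional algebra is CM-finite.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Algebras of finite representation type are described by two classical theorems. Roiter~\cite{roiter} proved the first Brauer-Thrall conjecture: a bound on the dimensions of the indecomposable modules forces their number to be finite. Auslander~\cite{auslander} and Ringel and Tachikawa~\cite{ringel-tachikawa} proved that every module is then a direct sum of finitely generated ones. The Gorenstein projective modules form an exact category rather than an abelian one, and it is natural to ask whether the two theorems survive there.

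An Artin algebra is \emph{CM-finite} if it has only finitely many indecomposable finitely generated Gorenstein projective modules, up to isomorphism. It is \emph{CM-bounded} if their lengths are bounded, and \emph{CM-free} if they are all projective. Chen~\cite{chen-auslander} proved the analog of the second theorem for Gorenstein algebras, and Beligiannis~\cite{beligiannis} extended it to virtually Gorenstein algebras. The general case led to the following questions; see~\cite[Appendix~C]{chen-notes} and~\cite{beligiannis}.
\begin{enumerate}
\item[(Q1)] Over a CM-finite algebra, is every Gorenstein projective module a direct sum of finitely generated ones? Equivalently, is every CM-finite algebra virtually Gorenstein?
\item[(Q2)] Over a CM-free algebra, is every Gorenstein projective module projective?
\item[(Q3)] Is every CM-bounded algebra CM-finite?
\end{enumerate}
We show that the answer to (Q1) and (Q2) is no, even for commutative local algebras with radical cube zero. We show that the answer to (Q3) is yes for finite dimensional algebras over any field. We do not treat (Q3) for Artin algebras of mixed characteristic.

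Our results can be phrased in the language of Gillespie~\cite{gillespie}. A subcategory closed under extensions and direct summands is an exact category in its own right, and when it is Frobenius it carries a model structure of its own, with no need for limits or for approximations in the ambient category. Questions (Q1) and (Q2) then compare two such model structures, one on all Gorenstein projective modules and one on the finitely generated ones. Theorem~\ref{them-wild} shows that the first can have a wild homotopy category while the second is trivial. For (Q3) the exact structure alone turns out to be enough. Theorem~\ref{them-brauer-thrall} holds for all exact subcategories of the category of finite dimensional modules.

The closest earlier results we know are as follows. Beligiannis and Krause~\cite{beligiannis-krause} found a commutative algebra with radical cube zero that is not virtually Gorenstein, but it is not CM-free. The length count by which we exclude finitely generated modules is due to Yoshino~\cite{yoshino}; see also~\cite{christensen-veliche}. We evade it in infinite rank by means of a rectangular matrix which is invertible together with its transpose. Invertible rectangular matrices go back to Leavitt~\cite{leavitt}, and ones with invertible transpose occur in the theory of Hopf-Galois objects~\cite{bichon}.

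As for (Q3), the first Brauer-Thrall theorem is known for functorially finite exact subcategories, where one has almost split maps~\cite{auslander-smalo}, and for subcategories closed under submodules~\cite{ringel-bt}. The inductive step of the second is due to Smal\o~\cite{smalo} for the whole module category. Gorenstein projective modules need satisfy neither hypothesis. We use instead a direct limit of iterated self-extensions, which is a Pr\"ufer module in the sense of Ringel~\cite{ringel-ladder}.

Section~\ref{sec-exact} recalls the Frobenius model structure and some facts on radical maps. Section~\ref{sec-bounded} proves the Brauer-Thrall theorems. Section~\ref{sec-homotopy} constructs the CM-free algebra and studies its homotopy category. Section~\ref{sec-applications} deduces the answers to the three questions and looks at some examples.

\section{Exact categories of modules}\label{sec-exact}

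Throughout, $k$ is an arbitrary field and $A$ is a finite dimensional $k$-algebra. We write $\Mod A$ for the category of left $A$-modules and $\fmod A$ for the finite dimensional ones. Modules are counted up to isomorphism.

\begin{definition}
By an \emph{exact subcategory} of $\Mod A$ or $\fmod A$ we mean a nonempty full subcategory closed under extensions and direct summands.
\end{definition}

With the short exact sequences whose terms lie in it, such a subcategory is a weakly idempotent complete exact category; see~\cite[Section~5.1]{gillespie}.

\subsection{The Frobenius model structure}

An exact complex $T$ of projective modules is \emph{totally acyclic} if $\Hom_A(T,P)$ is exact for each projective $P$. The cycle modules of such complexes are the \emph{Gorenstein projective} modules. They form an exact subcategory $\GProj A$ of $\Mod A$, and we set $\Gproj A=\GProj A\cap\fmod A$. A module in $\Gproj A$ is a cycle module of a totally acyclic complex of finitely generated projectives. Both categories are Frobenius, and their pro-injective objects are the projective modules they contain. These standard facts can be found in~\cite{chen-notes}. We may therefore apply the following.

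\begin{fact}[{\cite[Sections~3 and~4.2]{gillespie}}]\label{fact-frobenius}
Let $\class{C}$ be a weakly idempotent complete Frobenius category and $\class{W}$ its class of pro-injective objects. The complete cotorsion pairs $(\class{C},\class{W})$ and $(\class{W},\class{C})$ determine an exact model structure on $\class{C}$ with all objects cofibrant and fibrant. Two maps are homotopic exactly when their difference factors through an object of $\class{W}$, and the morphisms of the homotopy category $\Ho\class{C}$ are the homotopy classes of maps.
\end{fact}

In these terms, $A$ is CM-free when $\Ho(\Gproj A)=0$, and (Q2) asks whether this forces $\Ho(\GProj A)=0$.

\subsection{Radical maps}

For an indecomposable $Y\in\fmod A$, define a functor on $\fmod A$ by
$$F_Y(X)=\Hom_A(Y,X)/\rad(Y,X).$$
Then $F_Y(X)\neq0$ if and only if $Y$ is a direct summand of $X$. A map $g$ is radical if and only if $F_Y(g)=0$ for all $Y$. We need two results from~\cite[Chapters~V and~VI]{ars}. The first is the Harada-Sai lemma, and the second is the existence of left almost split maps in $\fmod A$.

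\begin{fact}\label{fact-radical}
\
\begin{enumerate}
\item Consider modules in $\fmod A$ whose indecomposable summands all have dimension at most $D$. Any composite of $2^D-1$ radical maps between such modules is zero.
\item For each indecomposable $Y$ there are $E,Q\in\fmod A$ such that for all $X\in\fmod A$ we have an exact sequence
$$0\to\Hom_A(Q,X)\to\Hom_A(E,X)\to\Hom_A(Y,X)\to F_Y(X)\to0.$$
\end{enumerate}
\end{fact}

\begin{lemma}\label{lemma-types}
Let $X\in\fmod A$ have a nilpotent endomorphism $t$ with kernel of dimension $d$. Let $J=\rad\End_A(X)$ and suppose $J^N=0$. Then $X$ has at most $Nd$ non-isomorphic indecomposable summands.
\end{lemma}

\begin{proof}
The number in question is the number $r$ of primitive central idempotents $e_1,\dots,e_r$ of $\End_A(X)/J$. This algebra acts on each layer $L_j=J^jX/J^{j+1}X$, $0\leq j<N$, and the decomposition $L_j=\bigoplus_i e_iL_j$ is stable under $t$. Since $t$ has $d$ Jordan blocks on $X$, it has at most $d$ on any stable subquotient. So for each $j$ at most $d$ of the spaces $e_iL_j$ are nonzero.

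On the other hand, each $e_i$ is nonzero on some layer. Otherwise an idempotent endomorphism lifting $e_i$ would send $J^jX$ into $J^{j+1}X$ for all $j$, and so would be zero. Hence $r\leq Nd$.
\end{proof}

\section{Exact categories of bounded type}\label{sec-bounded}

An exact subcategory need not be an algebraic subset of a module variety. But if it contains a module, then it contains all infinitesimal deformations of that module, since they are iterated self-extensions. In this section we show that these deformations already produce large indecomposables.

\subsection{Families of modules}

Let $S$ be a commutative $k$-algebra and $A\to\Mat_d(S)$ a $k$-algebra map. A $k$-algebra map $\gamma\colon S\to\Lambda$, with $\Lambda$ commutative, makes $\Lambda^d$ into an $A$-module, which we denote by $X(\gamma)$. A \emph{point} is a $k$-algebra map $s\colon S\to k$. An \emph{$n$-jet at $s$} is a $k$-algebra map $\gamma\colon S\to k[t]/(t^n)$ which reduces to $s$ modulo $t$. For such a jet, the submodules $t^iX(\gamma)$ filter $X(\gamma)$ with $n$ factors isomorphic to $X(s)$.

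\begin{definition}\label{def-family}
A \emph{family} of $A$-modules consists of a finitely generated commutative $k$-algebra $S$, a $k$-algebra map $A\to\Mat_d(S)$ with $d\geq1$, and an infinite set $\Sigma$ of points, subject to two conditions.
\begin{enumerate}
\item For each nonzero $f\in S$, only finitely many $s\in\Sigma$ have $s(f)=0$.
\item For distinct $s,s'\in\Sigma$, the modules $X(s)$ and $X(s')$ have no common nonzero summand.
\end{enumerate}
\end{definition}

By (1), the ring $S$ is a domain. It has positive dimension since $\Sigma$ is infinite.

\begin{lemma}\label{lemma-families}
\
\begin{enumerate}
\item Given infinitely many non-isomorphic indecomposable modules of dimension $d$, there is a family in which each $X(s)$, $s\in\Sigma$, is one of them.
\item For any field extension $K/k$, a family of $A$-modules gives a family of $A\otimes_kK$-modules over $S\otimes_kK$, with the same set $\Sigma$.
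\item In any family, $\Spec S$ is smooth over $k$ at its generic point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S_0$ be the coordinate ring of the affine scheme of algebra maps $A\to\Mat_d$, and represent each of the given modules by one point of $S_0$. Choose an ideal $I$ maximal among those that vanish at infinitely many of these points. Take $S=S_0/I$, and let $\Sigma$ consist of the chosen points at which $I$ vanishes. Maximality gives the first condition of Definition~\ref{def-family}, and the second is clear.

(2) Write an element of $S\otimes_kK$ as $\sum f_j\otimes\lambda_j$ with the $\lambda_j$ linearly independent over $k$. It vanishes at $s\in\Sigma$ only if every $f_j$ does. This gives the first condition. For $s\neq s'$, the composites $X(s)\to X(s')\to X(s)$ span a nilpotent ideal of $\End_A(X(s))$. The corresponding ideal over $K$ is obtained by extension of scalars, so it is nilpotent too. A common summand over $K$ would give a nonzero idempotent in it.

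(3) By (2), $S\otimes_kK$ is a domain for every $K$. So $\Spec S$ is geometrically reduced, and hence generically smooth.
\end{proof}

\begin{lemma}\label{lemma-multiplicities}
Fix a family and an indecomposable $Y\in\fmod A$.
\begin{enumerate}
\item There are only finitely many $s\in\Sigma$ for which $Y$ is a summand of $X(\gamma)$ for some jet $\gamma$ at $s$.
\item Let $\gamma\colon S\to k[[t]]$ be an injective $k$-algebra map, and let $\gamma_n$ be its reduction modulo $t^n$. Then $\dim F_Y(X(\gamma_n))$ is bounded independently of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\in\fmod A$. A finite free presentation of $M$ gives a matrix $\Theta_M$ over $S$ such that $\Hom_A(M,X(\gamma))\cong\ker\gamma(\Theta_M)$ for every $\gamma\colon S\to\Lambda$. Let $\nu(M)$ be the nullity of $\Theta_M$ over the fraction field of $S$. Let $f_M\in S$ be a nonzero minor of the largest possible size, with $f_M=1$ if $\Theta_M=0$.

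Suppose $s(f_M)\neq0$ and $\gamma$ is an $n$-jet at $s$. Then $\gamma(f_M)$ is a unit and all larger minors vanish. So $\gamma(\Theta_M)$ is equivalent to a diagonal matrix of ones and zeros, and
$$\dim\Hom_A(M,X(\gamma))=n\,\nu(M).$$
Now take $E$ and $Q$ as in Fact~\ref{fact-radical}(2), and put $\rho=\nu(Y)-\nu(E)+\nu(Q)$. All but finitely many $s\in\Sigma$ satisfy $s(f_Yf_Ef_Q)\neq0$, and for an $n$-jet $\gamma$ at such a point we get $\dim F_Y(X(\gamma))=n\rho$. Taking $n=1$, we see that if $\rho\neq0$ then $Y$ is a summand of infinitely many $X(s)$. This is excluded by Definition~\ref{def-family}. So $\rho=0$, which proves (1).

In (2), the matrix $\gamma(\Theta_M)$ has nullity $\nu(M)$ over $k((t))$, because $\gamma$ is injective. Its Smith normal form over $k[[t]]$ shows that $\dim\Hom_A(M,X(\gamma_n))-n\,\nu(M)$ is bounded. Applying this to $Y$, $E$ and $Q$ shows that $\dim F_Y(X(\gamma_n))-n\rho$ is bounded, and $\rho=0$.
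\end{proof}

\subsection{The Brauer-Thrall theorems}

The main step is the following.

\begin{proposition}\label{prop-large summand}
Fix a family and a point $s_0\colon S\to k$, not necessarily in $\Sigma$, at which $\Spec S$ is smooth. For every $D$ there is a jet at $s_0$ whose module has an indecomposable summand of dimension greater than $D$.
\end{proposition}

\begin{proof}
Let $r=\dim S$, and let $z_1,\dots,z_r$ be a regular system of parameters at $s_0$. The completed local ring at $s_0$ is $k[[z_1,\dots,z_r]]$. The field $k((t))$ has infinite transcendence degree over $k$ by~\cite[Lemma~1]{maclane-schilling}. So we may send the $z_i$ to algebraically independent elements of $tk[[t]]$. The resulting map $\gamma\colon S\to k[[t]]$ reduces to $s_0$. It is injective, since $S$ is a domain of dimension $r$ and its image has transcendence degree $r$.

Put $X_n=X(\gamma_n)$. The element $t$ is a nilpotent endomorphism of $X_n$ with kernel of dimension $d$, and $t^{n-1}X_n\neq0$. Multiplication by $t$ also induces injections $X_n\to X_{n+1}$ that commute with these endomorphisms. For each indecomposable $Y$ let
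$$G_Y=\varinjlim_n F_Y(X_n).$$
By Lemma~\ref{lemma-multiplicities}(2) this space is finite dimensional. The action of $t$ on it is locally nilpotent, and therefore nilpotent.

Suppose that all indecomposable summands of all $X_n$ have dimension at most $D$, and put $N=2^D-1$. By Fact~\ref{fact-radical}(1) and Lemma~\ref{lemma-types}, each $X_n$ has at most $Nd$ non-isomorphic indecomposable summands. If $G_Y\neq0$, then $Y$ is a summand of $X_n$ for all large $n$. So at most $Nd$ of the $G_Y$ are nonzero, and there is a single $m$ with $t^mG_Y=0$ for all $Y$.

For a given $n$, the spaces $F_Y(X_n)$ are finite dimensional and only finitely many of them are nonzero. Hence there is an $n'\geq n$ such that the composite
$$X_n\xrightarrow{\ t^m\ }X_n\longrightarrow X_{n'}$$
is killed by every $F_Y$. That is, this composite is radical. Start with $n>mN$, repeat the construction from $n'$, and so on, until we have $N$ consecutive radical maps. Their composite is zero by Fact~\ref{fact-radical}(1). But it equals $t^{mN}\colon X_n\to X_n$ followed by an injection, and so it is not zero. This contradiction proves the proposition.
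\end{proof}

\begin{theorem}\label{them-brauer-thrall}
Let $\class{X}$ be an exact subcategory of $\fmod A$.
\begin{enumerate}
\item If $\class{X}$ has infinitely many indecomposables of some dimension $d$, then it has infinitely many indecomposables of dimension $d'$ for infinitely many values of $d'$.
\item If the indecomposables in $\class{X}$ have bounded dimension, then there are only finitely many of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (2) follows from (1). To prove (1), use Lemma~\ref{lemma-families}(1) to choose a family with $X(s)\in\class{X}$ for all $s\in\Sigma$. Then $X(\gamma)$ and its summands lie in $\class{X}$ for every jet $\gamma$ at a point of $\Sigma$. Fix $D$. We need summands of one and the same dimension $d'>D$ at infinitely many points, and we obtain this uniformity from an ultrapower.

Let $K$ be the ultrapower of $k$ along a nonprincipal ultrafilter on $\Sigma$. Sending $f\in S$ to the class of $(s(f))_{s\in\Sigma}$ defines a $k$-algebra map $S\to K$, which is injective by Definition~\ref{def-family}(1). It extends to a point $s^*\colon S\otimes_kK\to K$ lying over the generic point of $\Spec S$. By Lemma~\ref{lemma-families}(3), $\Spec(S\otimes_kK)$ is smooth at $s^*$.

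By Lemma~\ref{lemma-families}(2) we may apply Proposition~\ref{prop-large summand} over $K$. It gives integers $n$ and $d'>D$ for which the following holds at $s^*$:
\begin{quote}
there is an $n$-jet at this point whose module has an indecomposable summand of dimension $d'$.
\end{quote}
For fixed $n$ and $d'$ this is a first order statement about the coordinates of the point, with parameters in $k$. Indeed, it asserts that certain polynomial equations for the jet have a solution, and that the resulting matrices commute with an idempotent of rank $d'$ that is primitive in their commutant. By \L o\'s's theorem, the statement holds over $k$ at infinitely many $s\in\Sigma$.

Each such $s$ gives an indecomposable of dimension $d'$ in $\class{X}$. By Lemma~\ref{lemma-multiplicities}(1), any one isomorphism class comes from only finitely many $s$. So $\class{X}$ has infinitely many indecomposables of dimension $d'$. Since $D$ was arbitrary, we are done.
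\end{proof}

\section{The homotopy category of a CM-free algebra}\label{sec-homotopy}

We now construct the counterexample. Take variables $x$ and $y_{ij}$, for $1\leq i\leq3$ and $1\leq j\leq2$, and let
$$B=k[x,y_{ij}]\big/\big((x^2)+(y_{ij})^2\big).$$
Let $N$ be the $B$-module with $k$-basis $u_1,u_2,w_1,w_2,w_3$ and action
$$xN=0,\qquad y_{ij}u_l=\delta_{jl}w_i,\qquad y_{ij}w_l=0.$$
Let $R=B\ltimes N$ be the trivial extension. This is a commutative local $k$-algebra whose maximal ideal satisfies $\m^3=0$. The nine elements $x,y_{ij},u_j$ give a basis of $\m/\m^2$, and the nine elements $xy_{ij},w_i$ are a basis of $\m^2$. So $\dim R=19$. The socle contains $\m^2$, so $R$ is not self-injective.

\subsection{Finitely generated modules}

The next result is a special case of Yoshino's theorem~\cite{yoshino}. We include the short argument.

\begin{proposition}\label{prop-CM-free}
Every module in $\Gproj R$ is free.
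\end{proposition}

\begin{proof}
Otherwise there is a nonzero $M\in\Gproj R$ without free summands. Splice a minimal free resolution of $M$ with the dual of a minimal free resolution of $\Hom_R(M,R)$. This gives a nonzero totally acyclic complex $T$ with $T^i=R^{n_i}$ and with all differentials having entries in $\m$.

Let $Z^i\subseteq\m T^i$ be the cycles. The module $Z^i$ is minimally generated by $n_{i-1}$ elements, and $\m^3=0$ gives $\m Z^i\subseteq\m^2T^i\subseteq Z^i$. If the first inclusion were strict, $Z^i$ would have a minimal generator killed by $\m$. Then $k$ would be a summand of $Z^i$, so $\Ext^1_R(k,R)=0$ and $R$ would be self-injective. Hence $\m Z^i=\m^2T^i$, and $\dim Z^i=n_{i-1}+9n_i$. The equality $19n_i=\dim Z^i+\dim Z^{i+1}$ now reads
$$9n_i=n_{i-1}+9n_{i+1}.$$
In particular $n_{i+1}\leq n_i$ for all $i$. The same reasoning applied to $\Hom_R(T,R)$ gives $n_i\leq n_{i+1}$. So the $n_i$ are all equal, and the displayed equation makes them zero. This is a contradiction.
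\end{proof}

\subsection{Totally acyclic complexes of infinite rank}

Let $V$ be a $k$-vector space with six linear operators $a_{ij}$. We use them to define two maps,
$$L\colon V^2\to V^3,\quad L(v)_i=\sum_ja_{ij}v_j,\qquad\text{and}\qquad L^t\colon V^3\to V^2,\quad L^t(v)_j=\sum_ia_{ij}v_i.$$
Let $\class{L}$ be the category of those $V$ for which both $L$ and $L^t$ are bijective. Its morphisms are the linear maps commuting with all the $a_{ij}$.

Consider the endomorphism $\alpha=\sum a_{ij}\otimes y_{ij}$ of the free module $V\otimes_kR$. Since $x^2=0$ and $\alpha^2=0$, we have a $2$-periodic complex
$$T(V)\colon\quad\cdots\to V\otimes R\xrightarrow{x+\alpha}V\otimes R\xrightarrow{x-\alpha}V\otimes R\xrightarrow{x+\alpha}V\otimes R\to\cdots.$$
Put $M(V)=\cok(x+\alpha)$.

\begin{proposition}\label{prop-totally acyclic}
If $V\in\class{L}$, then $T(V)$ is totally acyclic. So $M$ is a functor $\class{L}\to\GProj R$.
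\end{proposition}

\begin{proof}
Write $(-)^\vee=\Hom_k(-,k)$. A projective $R$-module has the form $R\otimes_kW\cong\Hom_k(R^\vee,W)$ for a vector space $W$, and
$$\Hom_R\big(T(V),\Hom_k(R^\vee,W)\big)\cong\Hom_k\big(T(V)\otimes_RR^\vee,W\big).$$
So we must show that $T(V)$ and $T(V)\otimes_RR^\vee$ are exact.

For a $B$-module $E$, let $T_E$ be the periodic complex with terms $V\otimes_kE$ and differentials $x\pm\alpha$. This is an exact functor of $E$. As $B$-modules we have $R=B\oplus N$ and $R^\vee=B^\vee\oplus N^\vee$. So it is enough to show that $T_E$ is exact for $E=B$, $B^\vee$, $N$ and $N^\vee$.

If $E=B/(y_{ij})=k[x]/(x^2)$, then every differential is multiplication by $x$, and $T_E$ is exact. Both $B$ and $B^\vee$ have finite filtrations by copies of this module. So $T_B$ and $T_{B^\vee}$ are exact.

The differentials of $T_N$ are $\pm\alpha$. The map $\alpha$ kills $\bigoplus V\otimes w_i$, and it sends $\bigoplus V\otimes u_j$ to $\bigoplus V\otimes w_i$ by $L$. As $L$ is bijective, the kernel and the image of $\alpha$ both equal $\bigoplus V\otimes w_i$. So $T_N$ is exact.

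Finally, in the dual basis of $N^\vee$ we have $y_{ij}w_l^*=\delta_{il}u_j^*$, while $x$ acts as zero and each $y_{ij}$ kills the $u_l^*$. So the same argument applies to $T_{N^\vee}$, with $L^t$ in place of $L$.
\end{proof}

A nonzero object of $\class{L}$ has infinite dimension, since $V^2\cong V^3$. It is not obvious that there is one. The point of the next lemma is that Gaussian elimination in $L$ and in $L^t$ produces the same products in opposite orders, and in infinite dimension their difference can be prescribed. Let $\Gamma=k\langle\beta_0,\beta_1\rangle$ be the free algebra.

\begin{lemma}\label{lemma-embedding}
There is a fully faithful functor $\Mod\Gamma\to\class{L}$ which sends a module $X$ to the vector space $k[t]\otimes_kX$, with suitable operators.
\end{lemma}

\begin{proof}
For $\epsilon=0,1$ define operators $\sigma_\epsilon$ and $\pi_\epsilon$ on $k[t]$ by
$$\sigma_\epsilon(t^n)=t^{2n+\epsilon},\qquad\pi_\epsilon(t^{2n+\epsilon})=t^n,\qquad\pi_\epsilon(t^{2n+1-\epsilon})=0.$$
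Then $(\sigma_0\ \ \sigma_1)\colon k[t]^2\to k[t]$ and $\binom{\pi_0}{\pi_1}\colon k[t]\to k[t]^2$ are inverse bijections. Define an operator $\theta_\epsilon$ on $k[t]$ recursively by
$$\theta_\epsilon(1)=0,\qquad\theta_\epsilon(t^{n+1})=t\,\theta_\epsilon(t^n)-(\pi_\epsilon-\sigma_\epsilon)(t^n).$$
This says that $t\theta_\epsilon-\theta_\epsilon t=\pi_\epsilon-\sigma_\epsilon$. On $V=k[t]\otimes X$ put
$$a=t\otimes1,\qquad b_\epsilon=\theta_\epsilon\otimes1+1\otimes\beta_\epsilon,\qquad c_\epsilon=b_\epsilon a+\pi_\epsilon\otimes1.$$
Then $ab_\epsilon-b_\epsilon a=(\pi_\epsilon-\sigma_\epsilon)\otimes1$, and so
\begin{equation}\label{eq-schur}
c_\epsilon-b_\epsilon a=\pi_\epsilon\otimes1,\qquad c_\epsilon-ab_\epsilon=\sigma_\epsilon\otimes1.
\end{equation}
We take the six operators $a_{ij}$ to be the entries of
$$L=\begin{pmatrix}1&a\\ b_0&c_0\\ b_1&c_1\end{pmatrix},\qquad\text{so that}\qquad L^t=\begin{pmatrix}1&b_0&b_1\\ a&c_0&c_1\end{pmatrix}.$$
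Clear the first column of each matrix by row operations. By~\eqref{eq-schur} we obtain
$$\begin{pmatrix}1&a\\ 0&\pi_0\otimes1\\ 0&\pi_1\otimes1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&b_0&b_1\\ 0&\sigma_0\otimes1&\sigma_1\otimes1\end{pmatrix}.$$
Both are bijective, so $V\in\class{L}$. A $\Gamma$-linear map $h$ gives the morphism $1\otimes h$, and this defines a faithful functor.

Now let $g\colon k[t]\otimes X\to k[t]\otimes X'$ be a morphism in $\class{L}$. By~\eqref{eq-schur} it commutes with $\sigma_0\otimes1$. The fixed vectors of this operator are exactly the $1\otimes v$, so $g(1\otimes v)=1\otimes h(v)$ for some linear map $h\colon X\to X'$. Since $g$ commutes with $a$, we get $g=1\otimes h$. Then $g$ commutes with $\theta_\epsilon\otimes1$ as well as with $b_\epsilon$. So $h$ commutes with $\beta_\epsilon$, and the functor is full.
\end{proof}

\subsection{Homotopy classes of maps}

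Let $\Phi\colon\Mod\Gamma\to\Ho(\GProj R)$ be the functor $X\mapsto M(k[t]\otimes X)$.

\begin{theorem}\label{them-wild}
We have $\Ho(\Gproj R)=0$. On the other hand, for all $\Gamma$-modules $X$ and $X'$ there is a linear map
$$\Psi\colon\Hom_{\Ho(\GProj R)}(\Phi X,\Phi X')\longrightarrow\Hom_\Gamma(X,X')$$
with the following properties.
\begin{enumerate}
\item $\Psi$ respects composition, and $\Psi(\Phi h)=h$ for every $\Gamma$-linear map $h$.
\item The composite of two morphisms killed by $\Psi$ is zero.
\end{enumerate}
Consequently, $\Phi$ sends nonzero modules to nonzero objects, indecomposable modules to indecomposable objects, and non-isomorphic modules to non-isomorphic objects.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop-CM-free}. Let $V,V'\in\class{L}$. The differentials of $T(V)$ have entries in $\m$, so $M(V)/\m M(V)=V$. By exactness, $M(V)$ embeds in $V\otimes\m$. So $\m^2M(V)=0$.

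An $R$-linear map $g\colon M(V)\to M(V')$ induces a linear map $\bar g\colon V\to V'$ modulo $\m$. We claim that $\bar g$ is a morphism in $\class{L}$. Lift $g$ to maps $g_0,g_1\colon V\otimes R\to V'\otimes R$ with $g_0(x+\alpha)=(x+\alpha')g_1$. Let $\bar g_0=\bar g$ and $\bar g_1$ be their reductions modulo $\m$, and read the equation modulo $\m^2$. The elements $x$ and $y_{ij}$ are linearly independent in $\m/\m^2$. Comparing coefficients of $x$ gives $\bar g_0=\bar g_1$. Comparing coefficients of $y_{ij}$ then gives $\bar ga_{ij}=a'_{ij}\bar g$, as claimed.

Next we check that $\bar g$ depends only on the homotopy class of $g$. By Fact~\ref{fact-frobenius} it is enough to show that $\bar g=0$ when $g$ factors through a free module $P$. The image of $M(V)$ in $P$ is killed by $\m^2$, while an element of $P$ outside $\m P$ has zero annihilator. So this image lies in $\m P$, and $g$ takes values in $\m M(V')$.

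We define $\Psi$ by $g\mapsto\bar g$, using Lemma~\ref{lemma-embedding} to identify $\bar g$ with a $\Gamma$-linear map. Property (1) is immediate. If $\bar g=0$ and $\bar g'=0$, then $g'g$ takes values in $\m^2$ times its target, which is zero. This proves (2).

By (1), an isomorphism $\Phi X\cong\Phi X'$ gives an isomorphism $X\cong X'$. By (1) and (2), the endomorphism ring of $\Phi X$ maps onto $\End_\Gamma(X)$ with square zero kernel. So it is nonzero if $X\neq0$, and it has no idempotents other than $0$ and $1$ if $X$ is indecomposable.
\end{proof}

\section{Applications and Examples}\label{sec-applications}

We first return to the three questions of the introduction. We then look at the sharpness of our results.

\subsection{The questions of Chen and Beligiannis}

An Artin algebra is \emph{virtually Gorenstein} when the right $\Ext$-orthogonal of its Gorenstein projective modules equals the left $\Ext$-orthogonal of its Gorenstein injective modules. Beligiannis~\cite[Theorem~4.10]{beligiannis} proved that an Artin algebra is virtually Gorenstein and CM-finite if and only if each of its Gorenstein projective modules is a direct sum of finitely generated modules.

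\begin{corollary}\label{cor-negative}
Over any field, the algebra $R$ of Section~\ref{sec-homotopy} is CM-free, and hence CM-finite. It has a countably generated Gorenstein projective module which is neither projective nor a direct sum of finitely generated modules. In particular, $R$ is not virtually Gorenstein. So the answer to both \textup{(Q1)} and \textup{(Q2)} is negative.
\end{corollary}

\begin{proof}
Let $X$ be a one dimensional $\Gamma$-module. The module $M(k[t]\otimes X)$ is countably generated and Gorenstein projective. It is not projective, by Theorem~\ref{them-wild}. Its finitely generated summands lie in $\Gproj R$, so they are free by Proposition~\ref{prop-CM-free}. Hence it is not a direct sum of finitely generated modules. Now apply the theorem of Beligiannis.
\end{proof}

\begin{corollary}\label{cor-positive}
A CM-bounded finite dimensional algebra over any field is CM-finite. Moreover, if a finite dimensional algebra has infinitely many indecomposable Gorenstein projective modules of one finite dimension, then the same is true for infinitely many dimensions.
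\end{corollary}

\begin{proof}
Apply Theorem~\ref{them-brauer-thrall} to $\class{X}=\Gproj A$.
\end{proof}

\begin{remark}
Theorem~\ref{them-brauer-thrall} applies equally to every resolving subcategory of $\fmod A$, and to each half of every cotorsion pair in $\fmod A$, whether or not the pair is complete. In particular it applies to the cofibrant, the fibrant and the cofibrant-fibrant objects of any exact model structure on $\fmod A$.
\end{remark}

\subsection{Examples}

\begin{example}
The condition $\m^3=0$ in Corollary~\ref{cor-negative} cannot be improved to $\m^2=0$; compare~\cite{chen-radical}. Let $A$ be a commutative local algebra with $\m^2=0$ and a non-free Gorenstein projective module. The kernel of a projective cover of this module is nonzero, semisimple and Gorenstein projective. So $k$ is Gorenstein projective and not free, and $A$ is not CM-free.
\end{example}

\begin{example}
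The same phenomenon occurs in every Krull dimension. Let $R'=R[[z_1,\dots,z_n]]$, a Cohen-Macaulay local ring of dimension $n$. A finitely generated Gorenstein projective $R'$-module is maximal Cohen-Macaulay, and its reduction modulo the regular sequence $z_1,\dots,z_n$ lies in $\Gproj R$. That reduction is free, so the module is free. Thus $R'$ is G-regular in the sense of Takahashi~\cite{takahashi}.

But $R'\cong R\otimes_kk[[z_1,\dots,z_n]]$ is free over $R$. So for $0\neq V\in\class{L}$ the complex $T(V)\otimes_RR'$ is totally acyclic over $R'$. Its cycle module $M(V)\otimes_RR'$ is nonzero and is killed by $\m^2$, so it is not projective.
\end{example}

\begin{example}
Let $A$ be the Kronecker algebra over an infinite field. The finite direct sums of simple regular modules of dimension $2$ form a class closed under summands. It has infinitely many indecomposables, all of dimension $2$. So closure under extensions is needed in Theorem~\ref{them-brauer-thrall}.

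The preprojective $A$-modules form an exact subcategory with infinitely many indecomposables, and at most one in each dimension. So the full second Brauer-Thrall statement fails for exact subcategories, although its inductive step always holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{auslander} M.~Auslander, \emph{Representation theory of Artin algebras II}, Comm. Algebra \textbf{1} (1974), 269--310.

\bibitem{ars} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem{auslander-smalo} M.~Auslander and S.~O.~Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra \textbf{69} (1981), 426--454.

\bibitem{beligiannis} A.~Beligiannis, \emph{On algebras of finite Cohen-Macaulay type}, Adv. Math. \textbf{226} (2011), 1973--2019.

\bibitem{beligiannis-krause} A.~Beligiannis and H.~Krause, \emph{Thick subcategories and virtually Gorenstein algebras}, Illinois J. Math. \textbf{52} (2008), 551--562.

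\bibitem{bichon} J.~Bichon, \emph{Hopf-Galois systems}, J. Algebra \textbf{264} (2003), 565--581.

\bibitem{chen-auslander} X.-W.~Chen, \emph{An Auslander-type result for Gorenstein-projective modules}, Adv. Math. \textbf{218} (2008), 2043--2050.

\bibitem{chen-notes} X.-W.~Chen, \emph{Gorenstein homological algebra of Artin algebras}, postdoctoral report, 2010, arXiv:1712.04587.

\bibitem{chen-radical} X.-W.~Chen, \emph{Algebras with radical square zero are either self-injective or CM-free}, Proc. Amer. Math. Soc. \textbf{140} (2012), 93--98.

\bibitem{christensen-veliche} L.~W.~Christensen and O.~Veliche, \emph{Acyclicity over local rings with radical cube zero}, Illinois J. Math. \textbf{51} (2007), 1439--1454.

\bibitem{gillespie} J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902.

\bibitem{leavitt} W.~G.~Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. \textbf{103} (1962), 113--130.

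\bibitem{maclane-schilling} S.~MacLane and O.~F.~G.~Schilling, \emph{Zero-dimensional branches of rank one on algebraic varieties}, Ann. of Math. \textbf{40} (1939), 507--520.

\bibitem{ringel-ladder} C.~M.~Ringel, \emph{The ladder construction of Pr\"ufer modules}, Rev. Un. Mat. Argentina \textbf{48} (2007), 47--65.

\bibitem{ringel-bt} C.~M.~Ringel, \emph{The first Brauer-Thrall conjecture}, in: Models, modules and abelian groups, de Gruyter, 2008.

\bibitem{ringel-tachikawa} C.~M.~Ringel and H.~Tachikawa, \emph{QF-3 rings}, J. Reine Angew. Math. \textbf{272} (1975), 49--72.

\bibitem{roiter} A.~V.~Roiter, \emph{Unboundedness of the dimensions of the indecomposable representations of an algebra which has infinitely many indecomposable representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1275--1282.

\bibitem{smalo} S.~O.~Smal\o, \emph{The inductive step of the second Brauer-Thrall conjecture}, Canad. J. Math. \textbf{32} (1980), 342--349.

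\bibitem{takahashi} R.~Takahashi, \emph{On G-regular local rings}, Comm. Algebra \textbf{36} (2008), 4472--4491.

\bibitem{yoshino} Y.~Yoshino, \emph{Modules of G-dimension zero over local rings with the cube of maximal ideal being zero}, in: Commutative algebra, singularities and computer algebra, Kluwer, 2003, 255--273.

\end{thebibliography}

\end{document}
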